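\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\F}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Proof of the fluctuating traveling front conjecture for slow noisy invasion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shot noise can hold an invasion front below its deterministic velocity $2$ for a long time $T$. Macroscopic fluctuation theory describes this event by two Hamilton equations, one running forward and the other backward in time. Their solution has been conjectured, and observed numerically, to become a traveling front. We prove this for branching, coagulation and decay, both in the directed percolation limit and at any distance from the bifurcation. For monotone kinks of density at $t=0$ and of momentum at $t=T$, a distance $X$ apart, the solution is unique and is the global minimizer. For $X/T<2$ it differs from a single traveling front by an amount exponentially small in $\min(t,T-t)$. The minimum equals $T\F(X/T)+{\cal B}(X/T)+O(1/T)$. The large deviation function $\F$ is analytic and strictly convex, so there is no dynamical phase transition below velocity $2$ at any positive decay rate.
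\end{abstract}
\maketitle

\section{Introduction}

The mean-field description of a population that grows, saturates and diffuses is the Fisher-Kolmogorov-Petrovsky-Piscounov equation
\begin{equation}\label{FKPP}
\partial_t q=q(1-q)+\partial_x^2q .
\end{equation}
Steep initial data develop into a pulled front, which invades the empty state with velocity $2$ \cite{Saarloos}. Pulled fronts are very sensitive to shot noise. With $N\gg1$ particles in the front region, the mean velocity is reduced by about $\pi^2/\ln^2N$ \cite{BD,MMQ}, and the diffusion coefficient of the front is predicted to scale as $\ln^{-3}N$ \cite{BDMM}.

Much slower fronts are rare, and their probability is given by macroscopic fluctuation theory (MFT). Meerson and Sasorov \cite{MS2011}, following Ref.~\cite{MSK}, assumed that the most probable history of a front which covers a distance $X<2T$ in a long time $T$ is a traveling front solution (TFS) of the Hamilton equations of MFT. This gives
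\begin{equation}\label{scaling}
-\ln{\cal P}\simeq NT\F(X/T),
\end{equation}
with $\F$ determined by ordinary differential equations. Meerson, Sasorov and Vilenkin \cite{MSV} tested the assumption for the directed percolation class. They solved the time-dependent equations by the iteration of Chernykh and Stepanov \cite{CS}, saw traveling fronts for several values of $X$ and $T$, and found numerically that $\F$ is convex.

To our knowledge the conjecture has remained at this level. Recent work still takes it as an assumption and cites Ref.~\cite{MSV} in its support \cite{KMS26}. The assumption is not automatic. For branching Brownian motion with selection, the optimal history is reported to stop being a TFS below a critical negative velocity \cite{MS2024}. The action is not convex, so a numerical solution also cannot exclude other solutions with a smaller action.

Here we prove the conjecture for the boundary value problem solved in Ref.~\cite{MSV}, at all $X/T<2$. We also obtain uniqueness, global optimality, the rate of approach to the TFS and the correction to Eq.~(\ref{scaling}). The starting point is that the density and minus the momentum behave as two competing species. The equations therefore have a comparison principle, although they run in opposite directions of time.

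Several tools are borrowed. The sliding method is due to Berestycki and Nirenberg \cite{BN}, and our Lemma~\ref{rigid} follows proofs of one-dimensional symmetry for elliptic equations \cite{BHM,Farina}. Barriers built from perturbed fronts go back to Refs.~\cite{FM,BS}. Monotone forward-backward iterations appear in mean field games \cite{Gueant}, and the descent identity (\ref{descent}) is of the type used in Krotov's method \cite{Krotov,ST}. In control theory, exponential closeness to a steady optimum is called the turnpike property \cite{TZ}, and cheapest traveling profiles have been studied for other cost functions \cite{BCS,BT}. In our problem the steady optima form a family with free position and velocity, and no smallness assumption is made.

\section{Model}

Particles perform fast independent random walks and undergo the on-site reactions $A\to2A$, $2A\to A$ and $A\to\emptyset$, with rate constants $\lambda_0$, $\nu_0$ and $\mu_0<\lambda_0$. The on-site WKB Hamiltonian is \cite{EK,MS}
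\[
\lambda_0n(e^{P}-1)+(\mu_0n+\nu_0n^2/2)(e^{-P}-1).
\]
Put $\kappa=1-\mu_0/\lambda_0$ and $K=2\lambda_0/\nu_0$. The Cole-Hopf substitution $e^P=1-\kappa u$, $n=K\kappa q(1-\kappa u)$ turns this Hamiltonian into $-\lambda_0K\kappa^3G$, where
\[
G(q,u)=qu(1-q-u+\kappa qu).
\]
We measure time in units of $(\lambda_0\kappa)^{-1}$ and distance in units of the corresponding diffusion length $\ell$, so that $N=K\kappa^2\ell$. The MFT equations become
\begin{equation}\label{H}
\partial_tq=\partial_x^2q+f(q,u),\qquad -\partial_tu=\partial_x^2u+f(u,q),
\end{equation}
where
\[
f(q,u)=\partial_uG=q(1-q)-2u\,\sigma(q),\qquad \sigma(q)=q(1-\kappa q).
\]
We allow any $0\le\kappa\le1$. At $\kappa=0$ these are the equations of the directed percolation class studied in Ref.~\cite{MSV}, with momentum $p=-u$. At $\kappa=1$ they describe the reactions $A\rightleftarrows2A$ of Ref.~\cite{MS2011}. We take MFT as given. All results below concern Eqs.~(\ref{H}) and the associated minimization problem.

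A \emph{kink} is a nonincreasing function $\R\to[0,1]$ that differs from the step $\theta(-x)$ by an integrable function. We fix two kinks $q_0$ and $u_0$ and impose
\begin{equation}\label{BC}
q(x,0)=q_0(x),\qquad u(x,T)=u_T(x)\equiv u_0(X-x).
\end{equation}
The computations of Ref.~\cite{MSV} use steps for both kinks. Initial and final values are understood through the Duhamel formula, and $P_t=\exp(t\partial_x^2)$ denotes the heat semigroup.

A \emph{history} is a bounded field $q\ge0$, with $\kappa q\le1$ and $q(\cdot,0)=q_0$, that solves $\partial_tq=\partial_x^2q+f(q,v)$ for some field $v$ and has a finite action
\begin{equation}\label{S}
S=\int_0^T\!dt\int dx\,\sigma(q)\,v^2 .
\end{equation}
We call $v$ the control. The weight of the history is $e^{-NS}$, as for Eq.~(\ref{FKPP}) with white noise of amplitude $\sqrt{2\sigma(q)/N}$. Conditions (\ref{BC}) correspond to minimizing
\[
J=S+\int u_T(x)\,q(x,T)\,dx ,
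\]
where the last term penalizes the population beyond $X$ at time $T$. We write $J_*(X,T)$ for the infimum of $J$.

\section{Fluctuating traveling front theorem}

The Chernykh-Stepanov iteration takes a field $q$, solves the second of Eqs.~(\ref{H}) backward for $u$, and then solves the first one forward for a new $q$.

\begin{theorem}\label{T1}
For every $X\in\R$ and $T>0$, Eqs.~(\ref{H}) and (\ref{BC}) have exactly one bounded solution. It satisfies $0\le q,u\le1$ and $\partial_xq\le0\le\partial_xu$. Its density $q$ is the only history that minimizes $J$. The Chernykh-Stepanov iteration converges to it from any bounded nonnegative initial guess, and $J$ never increases along the iteration.
\end{theorem}

A TFS with velocity $c$ is a pair $(Q,U)$ of functions of $\xi=x-ct$, with values in $[0,1]$, such that
\begin{equation}\label{ODE}
Q''+cQ'+f(Q,U)=0,\qquad U''-cU'+f(U,Q)=0 ,
\end{equation}
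and $(Q,U)$ tends to $(1,0)$ as $\xi\to-\infty$ and to $(0,1)$ as $\xi\to+\infty$. Let
\[
I=(-\infty,2)\ \text{ for }\kappa<1,\qquad I=(-2,2)\ \text{ for }\kappa=1 .
\]

\begin{theorem}\label{T2}
For every $c\in I$ there is a TFS $Z_c=(Q_c,U_c)$, unique up to translation. It obeys $Q_c'<0<U_c'$ and can be centered so that $U_c(\xi)=Q_c(-\xi)$. The function $\F(c)=\int\sigma(Q_c)U_c^2\,d\xi$ is analytic on $I$, and
\[
\F'(c)=\int U_cQ_c'\,d\xi<0,\qquad \F''(c)>0 .
\]
\end{theorem}

Our main result is the following. Put $d(t)=\min(t,T-t)$.

\begin{theorem}\label{T3}
Let $I_0\subset I$ be a compact interval. There are positive constants $C$, $\gamma$ and $T_0$, depending only on $I_0$, $\kappa$, $q_0$ and $u_0$, with the following property. If $T\ge T_0$ and $c=X/T\in I_0$, there are numbers $c_T$ and $x_T$, with $|c_T-c|\le C/T$ and $|x_T|\le C$, such that the solution of Theorem~\ref{T1} obeys
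\begin{align}
\sup_x\big|(q,u)(x,t)-Z_{c_T}(x-c_Tt-x_T)\big|&\le Ce^{-\gamma d(t)},\label{main}\\
\Big|\int\sigma(q)u^2\,dx-\F(c_T)\Big|&\le Ce^{-\gamma d(t)}\label{plateau}
\end{align}
for all $0\le t\le T$. Its action is $S=T\F(c)+O(1)$. Moreover, there is a function ${\cal B}$, which depends on the two kinks, such that
\begin{equation}\label{expansion}
\big|J_*(X,T)-T\F(c)-{\cal B}(c)\big|\le C/T .
\end{equation}
\end{theorem}

Equation (\ref{main}) is the collapse of profiles seen in Ref.~\cite{MSV}, and Eq.~(\ref{plateau}) is the plateau in the rate of accumulation of action seen there. The difference between $c_T$ and $X/T$ is consistent with the small velocity mismatch reported there, for instance $1.65$ against $200/120$.

Equation (\ref{scaling}) was originally formulated with the density prescribed at both ends. It holds in that form too.

\begin{corollary}
Let $q_1$ be a $C^2$ kink with $\int[q_1''+q_1(1-q_1)]^2/\sigma(q_1)\,dx<\infty$, for example $q_1=1/(1+e^x)$. The infimum of $S$ over histories with $q(x,T)=q_1(x-X)$ is $T\F(X/T)+O(1)$ as $T\to\infty$, uniformly for $X/T\in I_0$.
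\end{corollary}

In the proofs, $C$ and $\gamma$ denote positive constants that may change from line to line. Norms without a subscript are supremum norms.

\section{Uniqueness and optimality}\label{sec:finite}

\subsection{Comparison principle}

Since $f(0,u)=0$, any bounded solution of Eqs.~(\ref{H}) and (\ref{BC}) is nonnegative. Since $f(1,u)\le0$ for $u\ge0$, it is at most $1$. Since $f(q,u)\le q$, we also have
\begin{equation}\label{crude}
q(t)\le e^TP_tq_0,\qquad u(t)\le e^TP_{T-t}u_T .
\end{equation}
By interior parabolic estimates the solution is smooth for $0<t<T$. On $\R\times[1,T-1]$ its derivatives of each order are bounded independently of $X$ and $T$. Equations (\ref{H}) are invariant under the \emph{mirror symmetry} $(q,u)(x,t)\mapsto(u,q)(X-x,T-t)$.

For pairs $z=(q,u)$ and $\tilde z=(\tilde q,\tilde u)$ we write $z\preceq\tilde z$ if both components of
\[
w=(w_1,w_2)=(\tilde q-q,\;u-\tilde u)
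\]
are nonnegative. The mirror symmetry reverses this order. We call $\tilde z$ a supersolution if
\[
\partial_t\tilde q\ge\partial_x^2\tilde q+f(\tilde q,\tilde u),\qquad -\partial_t\tilde u\le\partial_x^2\tilde u+f(\tilde u,\tilde q).
\]
Let $V(q,u)=\partial_qf=1-2q-2u+4\kappa qu$ and $\Lambda={\rm diag}(1,-1)$. If $z$ is a solution and $\tilde z$ a supersolution, then in a frame moving with any velocity $c$
\begin{equation}\label{lin}
\Lambda\partial_tw\ge\LL w,\qquad
\LL w=\begin{pmatrix}w_1''+cw_1'+V_1w_1+k_1w_2\\ w_2''-cw_2'+V_2w_2+k_2w_1\end{pmatrix}.
\end{equation}
Here primes denote spatial derivatives. Because $f$ is quadratic in its first argument and linear in the second, the coefficients are
\begin{equation}\label{coef}
V_1=V\Big(\frac{q+\tilde q}2,\tilde u\Big),\quad V_2=V\Big(\tilde q,\frac{u+\tilde u}2\Big),\quad k_1=2\sigma(q)\ge0,\quad k_2=2\sigma(u)\ge0 .
\end{equation}
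Setting $\tilde z=z$ in Eq.~(\ref{coef}) gives the linearization $\Lambda\partial_tw=\LL w$ of Eqs.~(\ref{H}) about $z$, for the variable $w=(\delta q,-\delta u)$.

\begin{lemma}\label{comp}
Let $z$ be a bounded solution of Eqs.~(\ref{H}) and (\ref{BC}). Let $\tilde z$ be a bounded supersolution with $\tilde q(\cdot,0)\ge q_0$, $\tilde u(\cdot,T)\le u_T$, and $\limsup_{x\to-\infty}\tilde u\le0$ uniformly in $t$. Then $z\preceq\tilde z$.
\end{lemma}

\begin{proof}
For $h\ge0$ let $w^h$ be the difference $w$ formed with $\tilde z(x-h,t)$. Since the kinks are monotone, $w^h_1\ge0$ at $t=0$ and $w^h_2\ge0$ at $t=T$. Choose $C\ge|V_i|$ independent of $h$, and define
\[
Ag(t)=e^{CT}\!\int_0^tP_{t-s}g(s)\,ds,\qquad A^*g(t)=e^{CT}\!\int_t^TP_{s-t}g(s)\,ds .
\]
The scalar maximum principle, applied to each line of Eq.~(\ref{lin}), bounds the negative parts:
\begin{equation}\label{neg}
(w_1^h)^-\le A\big[k_1(w_2^h)^-\big],\qquad (w_2^h)^-\le A^*\big[k_2(w_1^h)^-\big].
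\end{equation}
Suppose that $w_2^h\ge0$ on a compact set $D\subset\R\times(0,T)$. Then
\[
\|(w_2^h)^-\|\le Te^{CT}\,\big\|k_2A[k_1{\bf 1}_{D^c}]\big\|\,\|(w_2^h)^-\| .
\]
The middle factor tends to zero as $D$ exhausts the strip. Indeed, Eq.~(\ref{crude}) gives $k_2\to0$ as $x\to-\infty$ and $A[k_1]\to0$ as $x\to+\infty$, uniformly in $t$, while $A[{\bf 1}_{D^c}]\to0$ uniformly for bounded $x$. We can therefore fix $D$, independent of $h$, such that $w^h_2\ge0$ on $D$ implies $w_2^h\ge0$ everywhere. By Eq.~(\ref{neg}) it then implies $w^h\ge0$.

Since $u>0$ on $D$, we have $w^h\ge0$ for all large $h$. Decrease $h$ to the smallest $h_*\ge0$ such that $w^h\ge0$ for all $h\ge h_*$. If $h_*>0$, then $w_2^{h_*}$ vanishes at a point of $D$, for otherwise $h$ could be decreased further. By the strong maximum principle for the second line of Eq.~(\ref{lin}), $w_2^{h_*}(\cdot,T)=0$ almost everywhere. Hence $u_T(x)\le u_T(x-h_*)$ almost everywhere. This is impossible for a function that increases from $0$ to $1$, so $h_*=0$.
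\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Lemma~\ref{comp} gives uniqueness. Applied to $\tilde z=z(x-h,t)$, it gives monotonicity in $x$.

One step of the iteration preserves order: a larger $q$ gives a smaller $u$, and hence a larger new $q$. The new $q$ always lies in $[0,1]$. The iterates of $q\equiv0$ therefore increase, and those of $q\equiv1$ decrease. By dominated convergence in the Duhamel formulas, both sequences converge to solutions, and by uniqueness to the same one. After one step any other sequence of iterates lies between these two, so it converges as well.

We turn to optimality. Every history is integrable at $x=+\infty$, uniformly in $t$. This follows from $f(q,v)\le2q+\sigma(q)v^2$ and the Duhamel formula. Let $(q,v)$ be a history, and let $u$ solve the backward equation with this $q$. Then $0\le u\le 1$, and $u$ is integrable at $x=-\infty$. Direct expansion shows that, for any $\tilde q$ and $\tilde v$,
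\[
uf(\tilde q,\tilde v)-\tilde qf(u,q)+\sigma(\tilde q)\tilde v^2=\sigma(u)q^2+\sigma(\tilde q)(\tilde v-u)^2-\sigma(u)(\tilde q-q)^2 .
\]
If $(\tilde q,\tilde v)$ is a history on $[t_0,T]$, the first two terms integrate over $x$ to the time derivative of $\int u\tilde q\,dx$. Its cost $J$ on this interval is therefore
\begin{equation}\label{identity}
\int u(x,t_0)\tilde q(x,t_0)\,dx+\int_{t_0}^T\!dt\int dx\,\big[\sigma(u)q^2+\sigma(\tilde q)(\tilde v-u)^2-\sigma(u)(\tilde q-q)^2\big].
\end{equation}
Take $t_0=0$. Apply Eq.~(\ref{identity}) to $(q,v)$ itself and to the next iterate $(\tilde q,u)$, and subtract:
\begin{equation}\label{descent}
J[\tilde q,u]=J[q,v]-\iint\sigma(q)(v-u)^2-\iint\sigma(u)(\tilde q-q)^2 .
\end{equation}
So $J$ does not increase along the iteration. By Eq.~(\ref{crude}), which holds for all iterates, and dominated convergence, $J$ converges to its value on the solution. As the starting history was arbitrary, the solution is a global minimizer. For any minimizer, Eq.~(\ref{descent}) forces $\sigma(q)(v-u)=0$, so that $(q,u)$ is the solution. \qed

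\section{Traveling fronts}

In this section we prove Theorem~\ref{T2} and work in the frame $\xi=x-ct$.

\subsection{Existence}

Given a continuous nonincreasing $Q:[-L,L]\to[0,1]$, solve
\[
-\tilde Q''-c\tilde Q'+3\tilde Q=3Q(\xi)+f\big(Q(\xi),Q(-\xi)\big),\qquad \tilde Q(-L)=1,\quad\tilde Q(L)=0 .
\]
Since $V\ge-3$ on $[0,1]^2$, the right side is nonincreasing in $\xi$ and lies in $[0,3]$. Thus $0\le\tilde Q\le1$. Also $\tilde Q$ is nonincreasing. Otherwise it would have an interior minimum followed by a higher interior maximum, and the equation at these two points would contradict the monotonicity of the right side.

Schauder's theorem gives a fixed point $Q_L$. With $U_L(\xi)=Q_L(-\xi)$ it solves Eqs.~(\ref{ODE}), and $0<Q_L<1$ in the interior. The quantity $Q'U'+G(Q,U)$ is a first integral of Eqs.~(\ref{ODE}). Its value at $\xi=-L$ shows that it is nonpositive.

As $L\to\infty$, a subsequence converges locally to a monotone solution on $\R$ with $U(\xi)=Q(-\xi)$. Its limit $(q,u)$ at $-\infty$ satisfies $f(q,u)=f(u,q)=0$, $q\ge u$ and $G\le0$. A zero inside the unit square has $q=u$ and $G=q^2\sigma(q)>0$, so it is excluded. The remaining possibilities are $(1,0)$, $(0,0)$ and, for $\kappa=1$ only, $(1,1)$. In the last two cases the solution is constant.

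Suppose that it is $(0,0)$, and choose $c'$ with $\max(c,0)<c'<2$. Since $Q_L'\le0$,
\[
Q_L''+c'Q_L'+m_LQ_L\le0,\qquad m_L=f(Q_L,U_L)/Q_L\to1\ \text{ locally uniformly.}
\]
The positive function $y=e^{c'\xi/2}Q_L$ then obeys $y''+\frac12(1-c'^2/4)y\le0$ on arbitrarily long intervals. This contradicts Sturm's comparison theorem. For $\kappa=1$ the same argument, applied to $1-Q_L(-\xi)$ with velocity $-c<2$, excludes $(1,1)$.

We have obtained a symmetric monotone TFS $Z_c$. The \emph{translation mode}
\[
\Phi=(\phi,\psi)=(-Q_c',\,U_c')
\]
solves $\LL\Phi=0$, and it is strictly positive by the strong maximum principle. At both ends the linearization of Eqs.~(\ref{ODE}) is triangular, with exponents given by $\lambda^2\pm c\lambda-1=0$. Two exponents are positive and two negative, so $Z_c$ approaches its limits exponentially.

\subsection{Maximum principle in the tails}

We say that $(q,u)\in[0,1]^2$ is \emph{near} $(1,0)$ if $1-q\le1/16$ and $u\le1/16$, and similarly for $(0,1)$. Near $(1,0)$ we have $V\le-3/4$, $2\sigma(q)\le2$ and $2\sigma(u)\le1/8$.

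\begin{lemma}\label{tail}
Let $w=O(1+t^2)$ obey Eq.~(\ref{lin}), with $k_i\ge0$, in the region $\xi<a$, $|t|<\tau$, where $\tau\le\infty$. Let $w\ge0$ on the boundary of this region. Assume that $V_1\le-3/4$ and $k_1\le2$ wherever $w_1<0$, and that $V_2\le-3/4$ and $k_2\le1/8$ wherever $w_2<0$. Then $w\ge0$ in the region.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $\gamma(1+\gamma+|c|)<1/4$, and put $b=(4,1)(\cosh\gamma\xi+\cosh\gamma t)$. If $w$ is negative somewhere, there is $\epsilon>0$ such that $w+\epsilon b\ge0$, with equality in some component $i$ at an interior point. At this point the derivative terms of Eq.~(\ref{lin}) satisfy
\[
\pm\partial_tw_i-w_i''\mp cw_i'\le\epsilon\gamma(1+\gamma+|c|)\,b_i<\epsilon b_i/4 ,
\]
with upper signs for $i=1$. With $j\ne i$, the other terms satisfy $V_iw_i+k_iw_j\ge\frac34\epsilon b_i-k_i\epsilon b_j\ge\epsilon b_i/4$. This contradicts Eq.~(\ref{lin}).
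\end{proof}

The mirror symmetry gives the same statement for a right tail. We need two consequences.

First, let $z$ and $\tilde z$ be solutions for all $t\in\R$, with values in $[0,1]^2$. By Eq.~(\ref{coef}), the assumptions on the coefficients hold wherever $\tilde z$ is near $(1,0)$. So the order $z\preceq\tilde z$ on the line $\xi=a$ extends to $\xi<a$ if $\tilde z$ is near $(1,0)$ there. It extends to $\xi>a$ if $z$ is near $(0,1)$ there.

Second, let $w$ solve the linearization about a solution that is near $(1,0)$ for $\xi\le a$, $|t|\le\tau$, and let $|w_i|\le A$ in this region. Applying the lemma to $A(4,1)[e^{\gamma(\xi-a)}+\cosh\gamma t/\cosh\gamma\tau]\pm w$ gives
\begin{equation}\label{taildecay}
|w_i(\xi,0)|\le4A\big[e^{-\gamma|\xi-a|}+1/\cosh\gamma\tau\big],\qquad \xi\le a .
\end{equation}

We also need a strong maximum principle for the system. Suppose that $w\ge0$ obeys Eq.~(\ref{lin}) on $\R^2$ with $k_1,k_2>0$, and that one component vanishes at a point. Then $w\equiv0$. Indeed, if $w_1$ vanishes at time $t_0$, it vanishes identically for $t\le t_0$. Then $w_2=0$ for $t\le t_0$, because $k_1>0$. The second inequality runs backward in time, so $w_2=0$ at all times, and then $w_1=0$ because $k_2>0$. The case of $w_2$ is symmetric.

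\subsection{Rigidity}

An \emph{entire front} is a solution of Eqs.~(\ref{H}) on $\R^2$, with values in $[0,1]^2$, that tends to $(1,0)$ as $\xi\to-\infty$ and to $(0,1)$ as $\xi\to+\infty$, uniformly in $t$. By the scalar strong maximum principle, $0<q,u<1$ for an entire front. Hence $k_1,k_2>0$.

\begin{lemma}\label{rigid}
Let $c\in I$. (a) Every entire front is a translate of $Z_c$. (b) Every bounded solution on $\R^2$ of the linearization about $Z_c$ is a multiple of $\Phi$.
\end{lemma}

\begin{proof}
(a) Let $z$ and $\tilde z$ be entire fronts, both near their limits for $|\xi|\ge R$. Put $\tilde z^h=\tilde z(\xi-h,t)$. For $h\ge2R$, Lemma~\ref{tail}, applied on both sides of $\xi=R$, gives $z\preceq\tilde z^h$. The order fails for large negative $h$. Let $h_*$ be the smallest number such that it holds for all $h\ge h_*$.

Suppose that both components of the difference $w$ at $h=h_*$ were bounded away from zero on the strip $|\xi|\le R+|h_*|+1$. The order would then persist on this strip for slightly smaller $h$, and by Lemma~\ref{tail} everywhere. This is impossible, so one component tends to zero along a sequence $(\xi_n,t_n)$ in the strip. Shift time by $t_n$ and pass to a subsequence. The limits $z_\infty$ and $\tilde z_\infty$ are entire fronts, and the strong maximum principle gives $\tilde z_\infty^{h_*}\equiv z_\infty$.

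Now take $\tilde z(\xi,t)=z(\xi,t+\tau)$. Then $z_\infty(\xi-nh_*,t+n\tau)=z_\infty(\xi,t)$ for all integers $n$. The uniform limits at $\xi=\pm\infty$ force $h_*=0$. Thus $z(\cdot,t)\preceq z(\cdot,t+\tau)$ for every real $\tau$, which means that $z$ is stationary. Taking $\tilde z=Z_c$, we get $z=Z_c(\cdot-h_*)$.

(b) Let $Z_c$ be near its limits for $|\xi|\ge R$. For a bounded solution $\tilde w$, let $m$ be the supremum of $\tilde w_i/\Phi_i$ over $|\xi|\le R$, $t\in\R$ and $i=1,2$. By Lemma~\ref{tail}, $m\Phi-\tilde w\ge0$ everywhere. As in (a), some limit of time shifts of $\tilde w$ equals $m\Phi$. Apply this to $\tilde w=w(\xi,t+\tau)-w(\xi,t)$. A bounded limit $w_\infty$ of time shifts of $w$ obeys $w_\infty(\xi,t+\tau)-w_\infty(\xi,t)=m\Phi$, so $m=0$. As $\tau$ is arbitrary, $w$ is stationary. Taking $\tilde w=w$ gives $w=m\Phi$.
\end{proof}

Part (a) includes the uniqueness of the TFS.

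\subsection{Dependence on the velocity and convexity}

Let $\LL$ now be the linearization about $Z_c$, acting from $C_b^2$ to $C_b$, the spaces of bounded functions with two and zero bounded continuous derivatives. We use Palmer's theorem \cite{Palmer} in the following form. Suppose that the coefficients of a linear ordinary differential system have hyperbolic limits at $\pm\infty$, with equal numbers of growing modes. Then the corresponding operator on bounded functions is Fredholm of index zero, and its range consists of the functions orthogonal to all bounded solutions of the adjoint system.

By Lemma~\ref{rigid}(b), the kernel of $\LL$ is spanned by $\Phi$. The adjoint of $\LL$ is $\LL$ with its two components interchanged. Therefore
\begin{equation}\label{solv}
\LL w=g\ \text{ is solvable if and only if }\ \int(\psi g_1+\phi g_2)\,d\xi=0 .
\end{equation}
Since $\int\phi=\int\psi=1$, the map
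\begin{equation}\label{iso}
(w,\lambda)\mapsto\LL w+\lambda(1,1)
\end{equation}
is an isomorphism from $\{w\in C_b^2:w_1(0)=0\}\times\R$ to $C_b$.

The limiting argument in the existence proof applies equally to a sequence $Z_{c_n}$ with $c_n\to c\in I$. With uniqueness and monotonicity, it shows that $Z_c$ is continuous in $c$ in the norm of $C_b^2$.

Perturbations that preserve $U(\xi)=Q(-\xi)$ satisfy $w_2(\xi)=-w_1(-\xi)$. The operator $\LL$ preserves this subspace and is invertible on it. Indeed, $\psi(\xi)=\phi(-\xi)$, so $\Phi$ is not in the subspace and condition (\ref{solv}) is automatic there. The implicit function theorem shows that $Z_c$ is analytic in $c$. Invertibility persists in norms with weight $\cosh\gamma\xi$ for small $\gamma$, and by local uniqueness the branch obtained in these norms is the same. Hence the derivatives of $Z_c$ with respect to $c$ decay exponentially, and $\F$ is analytic.

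Multiplying the first of Eqs.~(\ref{ODE}) by $U$ and integrating, we find
\[
\F=\int\big[G(Q,U)-Q'U'+cUQ'\big]d\xi .
\]
Equations (\ref{ODE}) say that this functional is stationary, so $\F'=\int UQ'\,d\xi<0$. Put $Y=(\partial_cQ_c,-\partial_cU_c)$. Differentiating Eqs.~(\ref{ODE}) and $\F'$ with respect to $c$ gives
\begin{equation}\label{Y}
\LL Y=\Lambda\Phi,\qquad \F''=\int(\phi Y_2-\psi Y_1)\,d\xi .
\end{equation}
By Eqs.~(\ref{solv}) and (\ref{Y}) there is a bounded solution $W$ of
\begin{equation}\label{W}
\LL W=\Lambda Y+\tfrac12\F''(c)\,(1,1),\qquad W_1(0)=0 .
\end{equation}
It depends smoothly on $c$ in $C_b^2$, because the map (\ref{iso}) does.

To prove convexity, consider $w=\frac12t^2\Phi+tY+W$. It obeys
\[
\Lambda\partial_tw-\LL w=-\tfrac12\F''(c)\,(1,1).
\]
Suppose that $\F''(c)\le0$, so that $w$ satisfies Eq.~(\ref{lin}). On the strip $|\xi|\le R$ the ratios $w_i/\Phi_i$ tend to $+\infty$ as $|t|\to\infty$, so they attain a minimum $m$. By Lemma~\ref{tail}, $w-m\Phi\ge0$ everywhere. One of its components vanishes at a point, so $w\equiv m\Phi$, which is false. Hence $\F''>0$, and Theorem~\ref{T2} is proved.

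Finally, as $\xi\to\pm\infty$, $W$ tends to the constant solution of the limiting form of Eq.~(\ref{W}), since this is the only bounded solution of that hyperbolic system. The limits are
\begin{equation}\label{Wlim}
W(-\infty)=-\tfrac12\F''\,(3-2\kappa,\,1),\qquad W(+\infty)=-\tfrac12\F''\,(1,\,3-2\kappa).
\end{equation}
All their components are negative. The convergence is uniform for $c$ in compact subsets of $I$, by continuity of $W$ in $c$.

\section{Emergence of the traveling front}

We now prove Eq.~(\ref{main}). Let $z=(q,u)$ be the solution of Theorem~\ref{T1}, with $c=X/T\in I_0$. All constants are independent of $c$ and $T$.

\subsection{Trapping}

A TFS cannot serve directly as a barrier, because it is not ordered with respect to a step. We use instead a front with a slowly decreasing velocity. Put
\[
g(t)=e^{-\gamma t}+e^{-\gamma(T-t)},\qquad y(t)=ct+h-\epsilon\gamma^{-2}g(t).
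\]
Denoting time derivatives by dots, we have $\ddot y=-\epsilon g$, $|\dddot y|\le\gamma\epsilon g$ and $|\dot y-c|\le\epsilon g/\gamma$. Define
\begin{equation}\label{barrier}
\tilde q=Q+\ddot y\,W_1,\qquad \tilde u=U-\ddot y\,W_2 ,
\end{equation}
where $Q$, $U$ and $W$ are taken at velocity $\dot y(t)$ and argument $x-y(t)$. Substituting into Eqs.~(\ref{H}) and using Eqs.~(\ref{ODE}) and (\ref{W}), we obtain
\[
\begin{pmatrix}\partial_t\tilde q-\partial_x^2\tilde q-f(\tilde q,\tilde u)\\ \partial_t\tilde u+\partial_x^2\tilde u+f(\tilde u,\tilde q)\end{pmatrix}
=\ddot y\,(\Lambda Y-\LL W)+O(|\dddot y|+\ddot y^2)
=\epsilon g\Big[\tfrac12\F''(\dot y)\begin{pmatrix}1\\1\end{pmatrix}+O(\gamma+\epsilon)\Big].
\]
Since $\F''>0$, we can fix a small $\gamma$ so that $\tilde z$ is a supersolution for all sufficiently small $\epsilon$.

Next we check the boundary values. At $t=0$ and $t=T$ we have $1\le g\le2$. By Eq.~(\ref{Wlim}), outside a bounded range of $x-y$ the corrections in Eq.~(\ref{barrier}) raise $\tilde q$ and lower $\tilde u$ by at least a fixed multiple of $\epsilon$. Inside that range $Q$ and $1-U$ are bounded away from zero. So for small fixed $\epsilon$ there are $\epsilon_1>0$ and $R_1$ such that, at these two times,
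\[
\tilde q\ge\epsilon_1,\ \ \tilde u\le1-\epsilon_1\ \text{ for all }x;\qquad \tilde q\ge1,\ \ \tilde u\le0\ \text{ for }x-y\le-R_1 .
\]
Choose $R_2$ so that $q_0(x)\le\epsilon_1$ and $u_0(-x)\ge1-\epsilon_1$ for $x\ge R_2$, and put $h=R_1+R_2+2\epsilon\gamma^{-2}$. Then $\tilde q(\cdot,0)\ge q_0$ and $\tilde u(\cdot,T)\le u_T$. Also $\tilde u(-\infty,t)<0$ for all $t$.

Lemma~\ref{comp} gives $z\preceq\tilde z$, and the mirror symmetry gives the opposite bound. With $\xi=x-ct$ and $C$ independent of $\epsilon$, the result is
\begin{equation}\label{trap}
\begin{aligned}
Q_c(\xi+h)-C\epsilon g&\le q\le Q_c(\xi-h)+C\epsilon g,\\
U_c(\xi-h)-C\epsilon g&\le u\le U_c(\xi+h)+C\epsilon g .
\end{aligned}
\end{equation}
We fix $\epsilon$ with $C\epsilon<1/64$. Then there is $R$ such that, for all $0\le t\le T$, $z$ is near $(1,0)$ for $\xi\le-R$ and near $(0,1)$ for $\xi\ge R$.

Now consider any sequence of such solutions $z_n$, with $c_n\to c$, and times $t_n$ with $d(t_n)\to\infty$. View $z_n$ in its moving frame and shift time by $t_n$. A subsequence converges locally, with all derivatives. By Eq.~(\ref{trap}) the limit is an entire front, so by Lemma~\ref{rigid} it is a translate of $Z_c$. At each fixed time the convergence is uniform in $\xi$, because the profiles are monotone and have the same limits. By interpolation the same holds for the derivatives. We refer to this as \emph{local convergence}.

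\subsection{Exponential decay}

In the moving frame define
\[
\dot z=(\partial_tq,-\partial_tu),\qquad \Phi_z=(-\partial_\xi q,\partial_\xi u)\ge0 .
\]
Both solve the linearization about $z$. We measure how far the motion is from a rigid translation by
\[
E(t)=\min_{m\in\R}\|\dot z(\cdot,t)-m\Phi_z(\cdot,t)\| ,
\]
and denote a minimizing $m$ by $m(t)$. For $d(t)\ge1$, $E$ is bounded by a constant.

Put $\Omega(a,b)=\int(a_1b_2-a_2b_1)\,d\xi$. The value of $\Omega(\dot z,\Phi_z)$ does not depend on the frame, and Eqs.~(\ref{H}) give
\begin{equation}\label{Omega}
\Omega(\dot z,\Phi_z)=\int(\partial_tq\,\partial_xu-\partial_tu\,\partial_xq)\,dx=\big[\partial_xq\,\partial_xu+G\big]_{-\infty}^{\infty}=0 .
\end{equation}
Integrating by parts, we see that this is the conservation of
\[
M=\int u\,\partial_xq\,dx .
\]
For a TFS, $M=\F'(c)$. As $\F''>0$, this conservation law rules out a slow drift of the velocity. It is the key to the next lemma.

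\begin{lemma}\label{half}
There is $L$ such that $E(t)\le\frac12\sup_{|s-t|\le L}E(s)$ whenever $d(t)\ge L+1$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $z_n$ and times $t_n$ that violate the inequality with $L=L_n\to\infty$. Shift $t_n$ to $0$. By local convergence we may assume, after a translation, that $z_n\to Z_c$. Write $\Phi_n=\Phi_{z_n}$ and
\[
\eta_n=\sup_{|s|\le L_n}E_n(s)>0,\qquad w_n=\big[\dot z_n-m_n(0)\Phi_n\big]/\eta_n .
\]
Then $w_n$ solves the linearization about $z_n$. For $|t|\le L_n$ its distance from the line $\R\Phi_n(\cdot,t)$ is at most $1$. At $t=0$ this distance exceeds $1/2$, and $\|w_n(\cdot,0)\|\le1$.

\emph{Step 1: a bound on $w_n$.} Fix a smooth, compactly supported $\chi(\xi)\ge0$, not identically zero. Define
\[
\mu_n(t)=\frac{\int\chi\,w_{n,1}\,d\xi}{\int\chi\,\Phi_{n,1}\,d\xi},\qquad r_n=w_n-\mu_n\Phi_n .
\]
On any bounded time interval the denominator converges uniformly to $\int\chi\phi>0$. So on such an interval $\|r_n\|\le C$ for large $n$, with $C$ independent of the interval. Since $w_n$ and $\Phi_n$ solve the same equation,
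\[
\dot\mu_n\int\chi\,\Phi_{n,1}\,d\xi=\int\big[(\chi''-c_n\chi'+V_1\chi)\,r_{n,1}+\chi k_1r_{n,2}\big]d\xi .
\]
Hence $|\dot\mu_n|\le C$. Also $|\mu_n(0)|\le C$, so $|w_n|\le C(1+|t|)$.

\emph{Step 2: the limit.} A subsequence converges locally to a solution $w$ on $\R^2$ of the linearization about $Z_c$. It has the form $w=\mu(t)\Phi+r$, with $r$ bounded and $\mu$ Lipschitz. Interior estimates for $w-\mu(t_0)\Phi$ on $|t-t_0|\le1$ show that $\partial_tw$ is bounded. By Lemma~\ref{rigid}(b), $\partial_tw=\lambda\Phi$ for some constant $\lambda$. By Eq.~(\ref{Y}), $w-\lambda(t\Phi+Y)$ is a bounded stationary solution. Therefore
\[
w=\lambda(t\Phi+Y)+\beta\Phi
\]
for some constant $\beta$.

By Eq.~(\ref{Omega}), $\Omega(w_n,\Phi_n)=0$ at $t=0$. The components of $\Phi_n(\cdot,0)$ are nonnegative, have unit integral and converge pointwise to those of $\Phi$. They therefore converge in $L^1$, and we may pass to the limit:
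\[
0=\Omega(w,\Phi)=\lambda\,\Omega(Y,\Phi)=-\lambda\F''(c).
\]
So $\lambda=0$ and $w=\beta\Phi$.

\emph{Step 3: the tails.} Fix $\tau$. By Eq.~(\ref{taildecay}) and its mirror image, for large $n$ and $|\xi|\ge R$,
\[
|w_n(\xi,0)|\le C(1+\tau)\big[e^{-\gamma(|\xi|-R)}+1/\cosh\gamma\tau\big].
\]
As $\tau$ is arbitrary, $w_n(\cdot,0)\to\beta\Phi$ uniformly on $\R$. Also $\Phi_n(\cdot,0)\to\Phi$ uniformly. The distance of $w_n(\cdot,0)$ from $\R\Phi_n(\cdot,0)$ thus tends to zero, which is a contradiction.
\end{proof}

Iterating Lemma~\ref{half}, we obtain
\begin{equation}\label{Edecay}
E(t)\le Ce^{-\gamma d(t)},\qquad d(t)\ge1 .
\end{equation}

\subsection{Velocity and position}

Let $d(t)\ge d_0$, where $d_0$ is a large constant. By local convergence, $z(\cdot,t)$ is as close as we wish in $C_b^2$ to a translate of $Z_c$, and $m(t)$ is as small as we wish. By the definition of $E$, the profile $z(\cdot,t)$ solves Eqs.~(\ref{ODE}) with velocity $\hat c(t)=c+m(t)$, up to an error of size $E(t)$.

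Translate $z(\cdot,t)$ so that $q$ agrees with $Q_{\hat c}$ at the origin, and put $r=(q-Q_{\hat c},U_{\hat c}-u)$. Then $r$ is small, $r_1(0)=0$, and $\LL r=O(E+\|r\|^2)$, where $\LL$ is the linearization about $Z_{\hat c}$. Since the map (\ref{iso}) is an isomorphism,
\[
\|r\|_{C_b^2}\le CE(t).
\]
An integration by parts now gives
\[
M-\F'(\hat c)=\int(u-U_{\hat c})\,\partial_xq\,dx-\int(q-Q_{\hat c})\,U_{\hat c}'\,dx=O(E(t)).
\]
In particular $M$ is close to $\F'(c)$, and we can define $c_T$ by $\F'(c_T)=M$. Because $M$ is conserved and $\F''>0$, we have $\hat c(t)=c_T+O(E(t))$. Thus $z(\cdot,t)$ is within $CE(t)$ of a translate of $Z_{c_T}$.

To locate this translate, let $a(t)$ be the point in the laboratory frame where $q=1/2$. The slope $|\partial_xq|$ is bounded below there, so
\[
\dot a=-\partial_tq/\partial_xq=\hat c(t)+O(E(t))=c_T+O(e^{-\gamma d(t)}).
\]
Integrating from $T/2$ to $t$ gives $a(t)=c_Tt+{\rm const}+O(e^{-\gamma d(t)})$. This proves Eq.~(\ref{main}) for $d(t)\ge d_0$. For $d(t)<d_0$ it holds after increasing $C$.

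By Eq.~(\ref{trap}), $a(t)-ct$ is bounded. Evaluating this at $t=d_0$ and $t=T-d_0$ gives $x_T=O(1)$ and $c_T-c=O(1/T)$.

\section{The action}

\subsection{Rate of accumulation}

For $\xi=x-ct\ge R$ the solution is near $(0,1)$, so $f(q,u)\le-q/2$. For small $\gamma$ the scalar maximum principle gives $q\le e^{-\gamma(\xi-R)}+e^{-t/2}P_tq_0$ in this region. Together with the mirror estimate, this yields for $\rho\ge R$
\begin{equation}\label{mass}
\int_{\xi>\rho}q\,dx\le C(e^{-\gamma\rho}+e^{-t/4}),\qquad \int_{\xi<-\rho}u\,dx\le C(e^{-\gamma\rho}+e^{-(T-t)/4}).
\end{equation}
Let $\dot s(t)=\int\sigma(q)u^2dx$ and take $\rho=R+d(t)$. Using Eq.~(\ref{main}) for $|\xi|\le\rho$ and Eq.~(\ref{mass}) elsewhere, we obtain Eq.~(\ref{plateau}), with a smaller $\gamma$. Integration over time gives
\[
S=T\F(c_T)+O(1)=T\F(c)+O(1).
\]
By Eq.~(\ref{mass}) the last term of $J$ is bounded, so also $J_*=T\F(c)+O(1)$.

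\subsection{The constant term}

Let $|\tau|\le1$ and $t_0=T/2$. We construct a trial history for the problem with parameters $(X+c\tau,T+\tau)$. It follows the solution $(q,u)$ up to time $t_0+\tau$, and afterwards evolves under the control $u(x-c\tau,t-\tau)$.

After a shift back in space and time, the second part is a history $\tilde q$ on $[t_0,T]$. It has control $u$ and starts from $q(x+c\tau,t_0+\tau)$. Apply Eq.~(\ref{identity}) to $\tilde q$ and to $q$, and drop the nonpositive term $-\sigma(u)(\tilde q-q)^2$. This gives
\[
J_*(X+c\tau,T+\tau)-J_*(X,T)\le\int_{t_0}^{t_0+\tau}\dot s\,dt+\int u(x,t_0)\big[q(x+c\tau,t_0+\tau)-q(x,t_0)\big]dx .
\]
By Eqs.~(\ref{main}), (\ref{plateau}) and (\ref{mass}), the right side equals, up to $O(e^{-\gamma T})$,
\[
\tau\F(c_T)+\int U_{c_T}(\xi)\big[Q_{c_T}(\xi+(c-c_T)\tau)-Q_{c_T}(\xi)\big]d\xi .
\]
Since $c-c_T=O(1/T)$, this is
\[
\tau\big[\F(c_T)+(c-c_T)\F'(c_T)\big]+O(T^{-2})=\tau\F(c)+O(T^{-2}).
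\]
The same argument, started from $T+\tau$ with increment $-\tau$, gives the opposite inequality. Thus $\Delta(T)=J_*(cT,T)-T\F(c)$ obeys $|\Delta(T+\tau)-\Delta(T)|\le C/T^2$ for $|\tau|\le1$. It follows that $\Delta$ has a limit ${\cal B}(c)$ and that $|\Delta(T)-{\cal B}(c)|\le C/T$. This proves Eq.~(\ref{expansion}) and completes the proof of Theorem~\ref{T3}.

\subsection{Prescribed final density}

We finally prove the Corollary. A history that ends at $q_1(x-X)$ has
\[
S\ge J_*-\int u_0(-x)\,q_1(x)\,dx=T\F(c)-O(1).
\]

For the upper bound, write the action as $\iint{\cal R}^2/[4\sigma(q)]$, where ${\cal R}=\partial_tq-\partial_x^2q-q(1-q)$. Let $q^a$ and $q^b$ be two paths on $0\le t\le1$ with values in $[0,1]$ and finite actions $S^a$ and $S^b$. Join them by $q=(1-\chi)q^a+\chi q^b$, with $\chi=\sin^2(\pi t/2)$. Then
\[
{\cal R}=(1-\chi){\cal R}^a+\chi{\cal R}^b+\pi\sqrt{\chi(1-\chi)}\,(q^b-q^a)-\chi(1-\chi)(q^b-q^a)^2 .
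\]
For the first two terms we use the Cauchy-Schwarz inequality and $\sigma(q)\ge(1-\chi)\sigma(q^a)+\chi\sigma(q^b)$. For the last two we use $\sigma(q)\ge q(1-q)\ge\chi(1-\chi)|q^b-q^a|$. The action of $q$ is therefore at most
\[
C\Big(S^a+S^b+\sup_t\int|q^b-q^a|\,dx\Big).
\]
On $[0,1]$, join the solution of Eq.~(\ref{FKPP}) with initial value $q_0$ to $Q_c(x-ct)$. On $[1,T-1]$, follow the TFS, at a cost $(T-2)\F(c)$. On $[T-1,T]$, join the TFS to the static profile $q_1(x-X)$, whose action is finite by assumption. In both joins the two paths stay at a bounded $L^1$ distance from the same step, so each join costs $O(1)$. \qed

\section{Summary}

We have proved the fluctuating traveling front conjecture for the MFT of branching, coagulation and decay, with a density kink at $t=0$ and a momentum kink at $t=T$. The Hamilton equations have a single bounded solution. It is the global optimum, and the algorithm used in Ref.~\cite{MSV} always converges to it. Outside two boundary layers of duration $O(1)$ it is exponentially close to one traveling front. The velocity of this front is fixed by the conservation law $\F'(c_T)=\int u\,\partial_xq\,dx$. Convexity of $\F$, previously a numerical observation, follows from the maximum principle.

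At any positive decay rate $\F$ is analytic on the whole half-line $c<2$. The transitions at negative velocities found for $A\rightleftarrows2A$ \cite{MS2011} and for branching Brownian motion with selection \cite{MS2024} therefore have no counterpart here.

Three questions are not settled by this work. We have not derived MFT from the particle system, nor studied the limit $T\to\infty$ at fixed $N$. Our constants are not uniform as $c\to2$, where Ref.~\cite{MSV} predicts a transient time of order $1/(2-c)$. Finally, when the final density is prescribed exactly, we have determined the action up to $O(1)$, but not the shape of the minimizing history.

\end{document}
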